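\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}

\title[Hanson--Wright bounds for the resolvent]{Hanson--Wright Bounds for the Resolvent and the Spectral Measures of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local semicircle law for $\Tr AG(z)$, where $G$ is the resolvent of a Wigner matrix with independent subgaussian entries and $A$ is any deterministic matrix. The estimate has the form of the Hanson--Wright inequality. It has no logarithmic corrections, and it holds for every $N$, every $z$ in the upper half plane and every size of the deviation. It extends the bound of Cacciapuoti, Maltsev and Schlein from the Stieltjes transform to the full resolvent, and it removes the factor $N^\ve$ from the isotropic and the rank-uniform local laws. As an application, we obtain a Dvoretzky--Kiefer--Wolfowitz inequality for the spectral measure in a fixed direction.
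\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H$ be an $N\times N$ Wigner matrix, normalized so that its eigenvalues $\lambda_\alpha$ follow the semicircle law $\rho_{sc}(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$ for large $N$. The eigenvalues in a window of size $\eta$ around $E$, and their eigenvectors $v_\alpha$, are described by the resolvent
\[ G(z)=(H-z)^{-1},\qquad z=E+i\eta,\quad \eta>0 . \]
The local semicircle law states that $G(z)$ is close to the Stieltjes transform $m_{sc}(z)$ of $\rho_{sc}$ as soon as
\[ r=r(z)=N\eta\,\Im m_{sc}(z) \]
is large. Inside the spectrum, $r$ is of the order of the number of eigenvalues in the window.

For $m_N=N^{-1}\Tr G$, convergence on the optimal scale was shown in \cite{ESY}, and the rate $(N\eta)^{-1}$ was reached up to logarithms in \cite{EYY,EKYY}. Cacciapuoti, Maltsev and Schlein \cite{CMS} removed the logarithms. For subgaussian entries they proved
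\begin{equation}\label{eq:cms}
\P\Big(|m_N(z)-m_{sc}(z)|\ge \frac K{N\eta}\Big)\le\frac{(Cq)^{cq^2}}{K^q}
\end{equation}
for bounded $\eta$, large $N\eta$, $|E|\le2+\eta$ and $q\le c_0(N\eta)^{1/8}$. For $|E|>2+\eta$ they control the imaginary part, and in the bulk $q$ is unrestricted. The $q$-th moment of $N\eta|m_N-m_{sc}|$ was later bounded by $(Cq)^q$, for $q\lesssim\log N$ and $N\eta\ge(\log N)^C$, under weak moment assumptions \cite{GNTT,GNT}. Gaussian tails for $\beta$-ensembles were proven in \cite{BMP}.

The trace carries no information on eigenvectors. For this one needs $\Tr AG$ for a general deterministic $A$. The case of rank one is the isotropic law of \cite{KY,BEKYY}. The strongest form is the rank-uniform law of Cipolloni, Erd\H os and Schr\"oder \cite{CES} (see also \cite{CEH}). With $\mathring A=A-N^{-1}\Tr A$ and the Hilbert--Schmidt norm $\|\cdot\|_2$, it states that
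\begin{equation}\label{eq:ces}
|\Tr A(G-m_{sc})|\le N^\ve\,\frac{|\Tr A|+\sqrt r\,\|\mathring A\|_2}{N\eta}\qquad\text{if } r\ge N^\ve,
\end{equation}
with probability $1-N^{-D}$, for fixed $\ve,D>0$. Both laws lose a factor that grows with $N$. For individual eigenvectors, bounds with the optimal logarithmic factors have been found by other methods, in \cite{BL} and, for permutation invariant ensembles, in \cite{HK}. The purpose of this paper is to prove \eqref{eq:ces} with no loss and with the natural tails.

\medskip

We assume that $H=(h_{ij})$ is hermitian, that the variables $h_{ii}$ and $\Re h_{ij},\Im h_{ij}$ $(i<j)$ are independent and centered, and that for some $\delta_0>0$
\begin{equation}\label{eq:ass}
\E|h_{ij}|^2=1/N\quad(i\neq j),\qquad \E\, e^{\delta_0N|h_{ij}|^2}\le2\quad(\text{all }i,j).
\end{equation}
Real symmetric matrices are included, and the entries need not be identically distributed. All constants depend only on $\delta_0$. For a matrix $A$ and $p\ge1$, set
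\begin{equation}\label{eq:EE}
\EE_p(z)=\frac1{N\eta}\Big(\sqrt p\,|\Tr A|+\sqrt{p(r+\sqrt p)}\,\|\mathring A\|_2+p\,\|\mathring A\|\Big).
\end{equation}

\begin{theorem}\label{t:main}
Assume \eqref{eq:ass}. There are constants $C,c>0$ such that the following holds for all $N\ge1$, all deterministic $A\in\mathbb C^{N\times N}$ and all $p\ge1$.
\begin{itemize}
\item[i)] For every $E\in\mathbb R$ and $\eta>0$,
\[ \P\Big(\big|\Tr A\big(G(z)-m_{sc}(z)\big)\big|>C\,\EE_p(z)\Big)\le Ce^{-p}. \]
\item[ii)] If $\kappa=|E|-2\ge\eta$ and $p\le cN\min(\kappa,1)^{3/2}$, the same bound holds with $\EE_p(E+i\kappa)$ in place of $\EE_p(z)$.
\end{itemize}
\end{theorem}

With $A=1/N$, the right side of \eqref{eq:cms} is replaced by $Ce^{-cK^2}$, for all $z$ and $K$. This case is only the first step of the proof; the main work concerns traceless $A$. With $A$ of rank one we find, for unit vectors $x,y$ and all $z$,
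\begin{equation}\label{eq:iso}
\P\bigg(\big|\langle x,(G-m_{sc})y\rangle\big|>C\sqrt{\frac{p\,\Im m_{sc}}{N\eta}}+\frac{Cp}{N\eta}\bigg)\le Ce^{-p}.
\end{equation}

{\it Remark.} For $p\le r^2$, \eqref{eq:EE} has two Gaussian terms and one exponential term, and each is needed. In the bulk, for $N^{-1+\ve}\le\eta\le N^{-\ve}$, the first two match the known Gaussian fluctuations (see the discussion in \cite{CES}). The third is needed already for GUE and $A=xx^*$. Indeed $N\eta\Im\langle x,Gx\rangle\ge N|\langle x,v_\alpha\rangle|^2/2$ whenever $|\lambda_\alpha-E|\le\eta$, and the right side has an exponential tail. The term $\sqrt p$ added to $r$ accounts for overcrowding of the window. We do not claim a matching lower bound for $p\gg r^2$.

\medskip

As an application, consider the counting function weighted by a unit vector $x$,
\[ n_x(E)=\sum_{\lambda_\alpha\le E}|\langle x,v_\alpha\rangle|^2,\qquad\text{and let}\qquad n_{sc}(E)=\int_{-\infty}^E\rho_{sc}. \]
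Its rate of convergence was studied in \cite{XB}. For sample covariance matrices, the rate $N^{-1/2+\ve}$ was obtained in \cite{XYY}.

\begin{theorem}\label{t:dkw}
Assume \eqref{eq:ass}. For all $N$, all deterministic unit vectors $x$ and all $K>0$,
\[ \P\Big(\sup_{E}|n_x(E)-n_{sc}(E)|\ge K/\sqrt N\Big)\le Ce^{-cK^2}. \]
\end{theorem}

We reveal $H$ one row at a time and move $z$ so that the resolvent is almost a martingale. This is a discrete form of the method of characteristics, which was applied to Wigner matrices in \cite{vSW}. Following a potential along rank one updates goes back to \cite{BSS,SV}, and the passage to smaller $\eta$ by monotonicity is taken from \cite{CMS}. As in \cite{CES}, the fluctuations of $\Tr AG$ are governed by the Hilbert--Schmidt norm of $(\Im G)^{1/2}A(\Im G)^{1/2}$. At the small probabilities that we need, this norm is dominated by a few large eigenvalues, and a direct martingale estimate is too weak. We therefore remove these eigenvalues from $A$ as they appear. Their sum is bounded separately, with a potential that involves all scales at once.

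The paper is organized as follows. Section \ref{s:pre} fixes notation and gives the identities for one step. Section \ref{s:ev} contains two bounds on the eigenvalues. In Section \ref{s:main} we deduce Theorem \ref{t:main} from Propositions \ref{p:defl} and \ref{p:proj}, which are proven in Sections \ref{s:defl} and \ref{s:proj}. Theorem \ref{t:dkw} is proven in Section \ref{s:dkw}.

\section{Preliminary results}\label{s:pre}

An event is called \emph{$p$-likely} if its probability is at least $1-Ce^{-p}$. We write $\|\cdot\|_1$ for the trace norm, $\Im Q=(Q-Q^*)/2i$ for matrices, and $\|X\|_{\psi_2}=\sup_{q\ge1}q^{-1/2}\|X\|_{L^q}$.

\subsection{Properties of the Stieltjes transform of the semicircle law}

Let $m=m_{sc}(z)$, $\rho=\Im m$, $\tau=\eta/\rho$ and $\kappa=||E|-2|$. From $z=-m-1/m$ we get $\tau=|m|^{-2}-1$. The explicit formula for $m$ gives the standard bounds
\begin{equation}\label{eq:tau}
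\tau\asymp\eta(\kappa+\eta)^{-1/2}+\eta^2\quad(|E|\le2),\qquad
\tau\asymp(\kappa+\eta)^{1/2}+(\kappa+\eta)^2\quad(|E|\ge2).
\end{equation}
For fixed $E$, both $\tau$ and $r$ increase with $\eta$, and $r$ runs from $0$ to $N$. Let $\CC=\{z:|E|\le2+\eta\}$ and
\begin{equation}\label{eq:S}
S(z)=\frac{\Im G(z)}\rho=\tau|G(z)|^2 .\qquad\text{Then $rS=N\eta^2|G|^2\le N$, and $rS$ increases with $\eta$.}
\end{equation}
A \emph{bump at scale $\ell$} is a function $\varphi$ supported in an interval $I$ of length $O(\ell)$, with $|\varphi^{(j)}|\lesssim\ell^{-j}$ for $j\le2$. If a real signed measure $\mu$ has Stieltjes transform $F$, the Helffer--Sj\"ostrand formula gives
\begin{equation}\label{eq:HS}
\Big|\int\varphi\,d\mu\Big|\lesssim\ell^{-2}\int_I\int_0^\ell y\,|F(x+iy)|\,dy\,dx .
\end{equation}

\subsection{Martingale notation}

Let $H_k$ be the upper left $k\times k$ minor of $H$. Step $k$ reveals $h_{kk}$ and the column $a=(h_{ik})_{i<k}=\xi/\sqrt N$. Functions of $H_{k-1}$ are called predictable, and $\E_{k-1}$ is the expectation given $H_{k-1}$. A \emph{centered form} is
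\[ W=\xi^*Q\xi-\Tr Q+v^*\xi+\xi^*v'+v''\sqrt Nh_{kk} \]
with predictable coefficients. We set $\sigma_W=\|Q\|_2+\|v\|+\|v'\|+|v''|$. By Proposition \ref{p:HW}, for any bounded number of centered forms there is a random variable $u\ge1$, the \emph{level} of the step, with
\begin{equation}\label{eq:level}
|W|\lesssim\sigma_W\sqrt u+\|Q\|u\quad\text{for each of them},\qquad\E_{k-1}e^u\le C .
\end{equation}
We take the smallest such $u$. For forms that are analytic in a parameter in a disc, we average the levels over a larger circle. By Cauchy's formula and Jensen's inequality, \eqref{eq:level} then holds uniformly in the disc, with the suprema of $\sigma_W$ and $\|Q\|$ on that circle.

For predictable $\alpha\ge0$ and deterministic $b>0$, we write $\zeta=\BB(\alpha,b)$ if
\[ \E_{k-1}\exp\big(\Re(\omega\zeta)/(Cb)\big)\le e^{\alpha/b}\qquad\text{for all }|\omega|\le1 . \]
By H\"older's inequality, $b$ may be increased, and the parameters add up in sums and averages. There are two sufficient conditions.
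\begin{itemize}
\item[(B1)] A centered form with $\|Q\|\lesssim b$ is $\BB(\sigma_W^2/b,b)$, by Proposition \ref{p:HW}.
\item[(B2)] If $|\zeta|\lesssim\min(\alpha u^n,\alpha+bu)$ for a fixed $n$, then $\zeta=\BB(\alpha,b)$. This follows from $e^x\le1+xe^x$ and $\E_{k-1}u^ne^{u/2}\le C$.
\end{itemize}
If $\zeta_k=\BB(\alpha_k,b)$ at every step, the maximal inequality for nonnegative supermartingales shows that it is $p$-likely that
\begin{equation}\label{eq:sum}
\Big|\sum_{k\le n}\zeta_k\Big|\lesssim\sum_{k\le n}\alpha_k+bp\qquad\text{for all }n .
\end{equation}
When we stop a process, later increments are set to zero.

\subsection{Identities for the resolvents of the minors}

Fix $z$ with $r$ larger than a large constant. Let $t_k=1-k/N$, $z_k=z+t_km$, and
\[ \tau_k=\tau+t_k,\quad\eta_k=\rho\tau_k,\quad r_k=N\eta_k\rho,\quad\nu_k=\frac1{N\tau_k}=\frac{\rho^2}{r_k},\quad w_k=1-\frac kNm^2,\quad\gamma_k=\frac{|w_k|}{|m|^2\tau_k}. \]
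Since $|m|^2\tau_k=1-k|m|^2/N$ and $|w_k|^2=|m|^4\tau_k^2+4k\rho^2/N$, the sequence $\gamma_k$ increases from $\gamma_0=1$. Moreover, for $a>0$,
\begin{equation}\label{eq:det}
|m|^2\le1/\tau_k,\qquad\rho/|m|\le|w_N|\le2|w_k|\le4,\qquad\sum_k\nu_k(r/r_k)^a\le C_a .
\end{equation}
The last bound holds because $r_{k-1}=(1+\nu_k)r_k$. Let $s_k(w)=\sqrt{k/N}\,m_{sc}(w\sqrt{N/k})$, with $s_0=0$, and
\begin{gather*}
\Lambda_k(w)=\frac1N\Tr(H_k-w)^{-1}-s_k(w),\\
\theta_k=\frac1{r_k}+\frac1\rho\sup_{|w-z_k|\le\eta_k/2}|\Lambda_{k-1}(w)|,\qquad\Theta=\sum_k\nu_k\theta_k\sqrt{r_k/r}.
\end{gather*}
We will need to vary $m$. Put $z_k(\mu)=-1/\mu-k\mu/N$. Then $z_k(m)=z_k$, $s_k(z_k(\mu))=k\mu/N$ and $1+s_k'(z_k)=1/w_k$. Let $\DD_k$ be the disc $|\mu-m|\le c_0\rho/\gamma_k$, with $c_0$ small. On twice this disc, $|z_k(\mu)-z_k|\lesssim c_0\eta_k$. Define
\[ G_k=(H_k-z_k(\mu))^{-1},\qquad\hat G_k=G_k\oplus\mu 1_{N-k},\qquad R=(H_{k-1}-z_k(\mu))^{-1}, \]
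where $\mu=m$ unless stated otherwise. Matrices are extended by zero to $\mathbb C^N$, and $e$ is the $k$-th basis vector. The Schur complement formula gives
\begin{equation}\label{eq:schur}
\hat G_k-\hat G_{k-1}=g\,(Ra-e)(a^*R-e^*)-\mu ee^*-\frac\mu NR^2\Big(1-\frac\mu NR\Big)^{-1},
\end{equation}
where the last term is $R-G_{k-1}$, and
\[ g=\frac\mu{1-\delta-Z},\qquad\delta=\frac\mu N(\Tr R-k\mu),\qquad Z=\mu\Big(a^*Ra-\frac1N\Tr R-h_{kk}\Big). \]
Let $\bar g=\mu/(1-\delta)$. Step $k$ is \emph{regular} if $|\Lambda_{k-1}(z_{k-1})|\le\rho/100$. In this case the identity $|G_{k-1}|^2=\Im G_{k-1}/\eta_{k-1}$ and \eqref{eq:det} give, for $\mu\in\DD_k$,
\begin{equation}\label{eq:reg}
\begin{gathered}
\|R\|_2^2\lesssim N/\tau_k,\qquad\|R\|/N\lesssim\rho/r_k,\qquad|Z|\lesssim\rho\big(\sqrt{u/r_k}+u/r_k\big),\\
\delta=\mu\Lambda_{k-1}(z_{k-1}(\mu))+O(\nu_k),\qquad|\delta|\le\min(\rho/4,C\rho\theta_k).
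\end{gathered}
\end{equation}
If also $u\le c_1r_k/\rho$, with $c_1$ small, then $|Z|\le1/4$, and
\begin{equation}\label{eq:g}
g=\bar g+\bar g^2Z/\mu+O(|m||Z|^2),\qquad|Z|^2\lesssim\min(\nu_ku^2,\rho u/r_k).
\end{equation}

\section{Bounds on the eigenvalues}\label{s:ev}

\subsection{Bound on the Stieltjes transform}

\begin{proposition}\label{p:trace}
i) For all $N$ and $z$, $\|N\eta(m_N-m_{sc})\|_{\psi_2}\le C$.

ii) There is a constant $M_0$ such that, if $r\ge M_0\sqrt p$, it is $p$-likely that
\begin{equation}\label{eq:path}
\rho^{-1}\max_k|\Lambda_k(z_k)|+\Theta\le C\sqrt p/r .
\end{equation}
\end{proposition}

\begin{proof}
Let $K$ be one plus the supremum of the norm in i) over all $z$ and all matrices of size at most $N$ satisfying \eqref{eq:ass}. It is finite. By rescaling, $\|\Lambda_k(w)\|_{\psi_2}\le K/(N\Im w)$. Cauchy's formula gives $\|\theta_k\|_{\psi_2}\lesssim K/r_k$, and hence $\|\Theta\|_{\psi_2}\lesssim K/r$.

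Suppose that $r\ge\sqrt p$ is large and that step $k$ is regular. Set $T_k=N\Lambda_k(z_k)$, $\beta=1+N^{-1}\Tr R^2$ and $Z'=a^*R^2a-N^{-1}\Tr R^2$. The trace of \eqref{eq:schur} reads
\[ T_k-T_{k-1}=(g-m)\beta+gZ'+O(N^{-2}\Tr|R|^3). \]
Cauchy's estimate for $\Lambda_{k-1}'$ gives $\beta=1/w_{k-1}+O(\theta_k/\tau_k)$. From $2\eta_{k-1}^2|G_{k-1}|^4=|G_{k-1}|^2-\Re G_{k-1}^2$ we find
\[ \frac{\eta_k^2}N\Tr|R|^4\lesssim\Big|\frac1{|m|^2\tau_{k-1}}-\frac1{w_{k-1}}\Big|+\frac{\theta_k}{\tau_k}\lesssim\frac1{\tau_k}\Big(\frac\rho{|mw_k|}+\theta_k\Big). \]
The left side is also $O(1/\tau_k)$. With $\ve_k^2=\min(1,|w_N/w_k|+\theta_k)$, it follows from \eqref{eq:det} that
\[ \eta_k|m\beta|\lesssim\ve_k^2,\qquad\eta_k|Z'|\lesssim\ve_k\sqrt{\nu_ku}+\rho u/r_k,\qquad\eta_kN^{-2}\Tr|R|^3\lesssim\ve_k\nu_k . \]
We claim that
\[ T_k-T_{k-1}=(\bar g-m)\beta+\zeta_k/\eta_k,\qquad\zeta_k=\BB(\sqrt p\,\nu_k\ve_k,\,p^{-1/2}). \]
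To see this, subtract from $\zeta_k$ the centered form $\eta_k(\bar g^2\beta Z/m+\bar gZ')$, to which (B1) applies with $\sigma_W^2\lesssim\ve_k^2\nu_k$. If $u\le c_1r_k/\rho$, what remains is $O(\ve_k^2|Z|^2+\eta_k|ZZ'|+\ve_k\nu_k)$. Otherwise it is $O(\rho u/r_k)$, because $\eta_k|g(1+a^*R^2a)|\le1$. As $\rho/r_k\le\ve_k\sqrt{\nu_k}$, in both cases it is $O(\min(\ve_k\nu_ku^2,u/r))$, and (B2) applies.

By \eqref{eq:reg},
\[ (\bar g-m)\beta=\Big(\frac{m^2}{Nw_{k-1}}+O(\nu_k\theta_k)\Big)T_{k-1}+O(\ve_k\nu_k/\eta_k). \]
We absorb the last term in $\zeta_k$. Since $w_k=w_{k-1}-m^2/N$, the variables $Y_k=\eta w_kT_k/w_N$ satisfy
\[ Y_k=(1+O(\nu_k\theta_k))Y_{k-1}+q_k\zeta_k,\qquad|q_k|=\frac{\gamma_k}{\gamma_N}=\frac{|w_k|\,r}{|w_N|\,r_k}\le1 . \]
We have $|q_k|\ve_k\le\sqrt{r/r_k}+\sqrt{\theta_k}\lesssim\sqrt{r/r_k}+\theta_k\sqrt{r_k/r}$. Stop before the first step that is not regular. By \eqref{eq:sum} and Gronwall's inequality, it is $p$-likely that $|Y_k|\le C\sqrt p\,e^{C\Theta}$ up to that time. Also $|\Lambda_k(z_k)|\le2\rho|Y_k|/r$. Thus for each $L\geq1$ there is a constant $C_L$ such that, if $r\ge200C_L\sqrt p$ and $\Theta\le L$, there is no stop and $\max_k|Y_k|\le C_L\sqrt p$.

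Let $M=200C_L+CK/L$. If $r\ge M\sqrt p$, then $\Theta\le L$ is $p$-likely, and hence so is $N\eta|m_N-m_{sc}|=|Y_N|\le M\sqrt p$. If $r<M\sqrt p<N$, choose $z'=E+i\eta'$ with $r(z')=M\sqrt p$. Any Stieltjes transform $F$ of a positive measure satisfies $|F'(E+iy)|\le\eta'\Im F(z')/y^2$ for $y\le\eta'$, and so $|F(z)-F(z')|\le\eta'\Im F(z')/\eta$. The bound at $z'$ therefore gives $N\eta|m_N-m_{sc}|\le4M\sqrt p$ at $z$. If $M\sqrt p\ge N$, this is trivial.

The same argument applies to smaller matrices. Hence $K\le CM\le C(C_L+K/L)$, with $C$ independent of $L$. Choosing $L$ large proves i). Now $\|\Theta\|_{\psi_2}\lesssim1/r$, and ii) follows from the bound on $Y_k$.
\end{proof}

\subsection{Bound on the number of outliers}

For the largest eigenvalue and symmetrically distributed entries, a bound of the following type was proven in \cite{FS}.

\begin{proposition}\label{p:out}
Let $0<\kappa\le1$, and let $r_*=N\kappa^{3/2}$ be larger than a large constant. It is $p$-likely that at most $Cp/r_*$ eigenvalues satisfy $|\lambda_\alpha|\ge2+2\kappa$.
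\end{proposition}

\begin{proof}
It is enough to treat the upper edge. At step $k$ write $t=t_k$, and set
\[ \sigma=\sqrt\kappa+t,\qquad E_k=2+\kappa-t-t^2/8,\qquad\ell=\sigma^2/100,\qquad n=N\ell,\qquad\mu_k=1+(t-\sqrt\kappa)/5 . \]
Then $E_k-2\sqrt{k/N}\ge\sigma^2/9$, and a direct computation gives $E_k\ge1/\mu_k+k\mu_k/N$. Hence $E_k+s_{k-1}(E_k)\ge1/\mu_k$ and $s_{k-1}'(E_k)\lesssim1/\sigma$. Let $\phi$ be smooth and increase from $0$ to $1$ on $[0,1]$. Put $\phi_k(y)=\phi((y-E_k)/\ell)$, $\Phi_k=\Tr\phi_k(H_k)$ and $Q=\ell\phi_k'(H_{k-1})$. We have to bound $\Phi_N$.

Let $P$ be the spectral projection of $H_{k-1}$ on $[E_k-\ell,E_k+2\ell]$. Let $f(y)=\chi(y)/(E_k-y)$, where $\chi$ decreases smoothly from $1$ to $0$ on $[E_k-\ell,E_k-\ell/2]$. Decompose $f$ and $f^2$ dyadically into multiples of bumps. By \eqref{eq:HS} and Proposition \ref{p:trace}, there is a predictable $\omega=\omega_k\ge1$ with $\|\omega\|_{\psi_2}\le C$ and
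\[ \rank P\le\omega,\qquad\Tr f(H_{k-1})\le-Ns_{k-1}(E_k)+\omega/\ell,\qquad\Tr f(H_{k-1})^2\le CN/\sigma+\omega/\ell^2 . \]
As a function of $k/N$, each point of the window $[E_k,E_k+\ell]$ moves to the right with speed at least $1+t/4-\sigma/50\ge\mu_k+\sigma/40$. Thus
\[ \Tr\phi_k(H_{k-1})-\Phi_{k-1}\le-\frac{\mu_k+\sigma/40}n\Tr Q+\frac{C\omega}{n^2}. \]
Define $1/\gamma=E_k-h_{kk}-a^*f(H_{k-1})a$. By \eqref{eq:level},
\[ 1/\gamma\ge1/\mu_k-\omega/n-C\big(\sqrt{(n\sigma+\omega)u}+u\big)/n . \]
If $\omega+u\le cn$, it follows that $0<\gamma\le\mu_k+\sigma/80+C(\omega+u)/n$. Adding the row raises the number of eigenvalues above $\lambda$ by one exactly when $\lambda-h_{kk}-a^*(\lambda-H_{k-1})^{-1}a<0$. For $\lambda$ in the window, this implies $\gamma a^*P(\lambda-H_{k-1})^{-1}Pa>1$, which is the corresponding condition for the update $H_{k-1}+\gamma Paa^*P$. Integrating against $\phi_k'$ and expanding to second order,
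\[ \Phi_k-\Tr\phi_k(H_{k-1})\le\frac\gamma n\,\xi^*Q\xi+\frac C{n^2}\|P\xi\|^4 . \]
Since $\xi^*Q\xi\lesssim\|P\xi\|^2\lesssim\omega+u$, we arrive at
\[ \Phi_k-\Phi_{k-1}\le\frac{\mu_k+\sigma/80}n(\xi^*Q\xi-\Tr Q)-\frac\sigma{80n}\Tr Q+\frac{C\omega^2}{n^2}+C\min\Big(1,\frac{u^2}{n^2}\Big). \]
This also holds if $\omega+u>cn$, because the left side is at most $1$ by interlacing. With $b=L/r_*$, the first term is $\BB(\sigma\Tr Q/(Ln),b)$ and the last is $\BB(n^{-2},b)$. For a large constant $L$, the second term absorbs the first in \eqref{eq:sum}. So it is $p$-likely that $\Phi_N\lesssim\sum_k\omega_k^2/n^2+p/r_*$. Finally $\sum_kn^{-2}\lesssim1/r_*$, so the sum has $L^p$ norm $O(p/r_*)$.
\end{proof}

\section{Optimal bound on $\Tr AG$; proof of Theorem \ref{t:main}}\label{s:main}

The proof rests on two propositions. In both, $p\ge1$ and $M$ is a sufficiently large constant.

\begin{proposition}\label{p:defl}
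Let $\Im z>0$, $d\le r/M$, $\sqrt{dr}\le p\le dr$ and $L=(dr/p)^{1/6}$. Let $A$ be hermitian, with $\|A\|\le1$, $\|A\|_2^2\le d$ and $|\Tr A|\le d$. It is $p$-likely that there is a hermitian $B'$ with
\[ \rank(S^{1/2}AS^{1/2}-B')\le Cp/r,\qquad\|B'\|\le2L,\qquad\|B'\|_2^2+|\Tr B'|\le Cd . \]
\end{proposition}

\begin{proposition}\label{p:proj}
Let $z\in\CC$ and $r\ge M\sqrt p$. Let $\Pi$ be a deterministic orthogonal projection of rank at most $r/M$. It is $p$-likely that $S^{1/2}\Pi S^{1/2}\le C+\Upsilon$ for some $\Upsilon\ge0$ with $\Tr\Upsilon\le Cp/r$.
\end{proposition}

We enlarge $M$ so that $\sqrt M$ exceeds the constant $C$ of Proposition \ref{p:defl}. By Proposition \ref{p:trace}, part i) of Theorem \ref{t:main} needs to be shown only for hermitian traceless $A$, which we now assume. Set
\[ X(z)=\Tr AG(z),\qquad B(z)=S^{1/2}AS^{1/2},\qquad\text{so that}\qquad\Im X=\rho\Tr B . \]
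Let $\|B\|_{(j)}$ be the sum of the $j$ largest singular values of $B$. For $|E|>2$, let $z'=E+i\kappa$ and $r'=r(z')\asymp N\min(\kappa,1)^{3/2}$, and let $P$ be the spectral projection of $H$ on $[E-\kappa/2,E+\kappa/2]$.

\begin{lemma}\label{l:spike}
Let $\|A\|\le1$ and $\|A\|_2^2\le\sqrt p$. If $r\ge M\sqrt p$, it is $p$-likely that $\|B(z)\|_{(j)}\lesssim j+p/r$ for all $j$. If $|E|>2$ and $r'\ge M\sqrt p$, it is $p$-likely that
\begin{equation}\label{eq:PB}
\rank P+\|PB(z')\|_1\lesssim p/r' .
\end{equation}
\end{lemma}

\begin{proof}
Let first $z\in\CC$. For $l\ge0$, put $d_l=4^lr/M$ and $h_l=(\sqrt p/d_l)^{1/2}\le2^{-l}$. Let $\Pi_l$ be the spectral projection of $|A|$ on $(h_l,\infty)$, and $A_l=A(1-\Pi_l)$. Then $\rank\Pi_l\le d_l$, $\|A_l\|_2^2\le h_l^2d_l$ and $|\Tr A_l|=|\Tr A\Pi_l|\le h_ld_l$.

If $4^lr<N$, consider the point above $z$ at which $r$ takes the value $4^lr$. There we apply Proposition \ref{p:proj} to $\Pi_l$ with parameter $p+l$. We also apply Proposition \ref{p:defl} to $A_l/h_l$, with $d=d_l$ and parameter $\max(p+l,4^lr/\sqrt M)$. If the maximum is attained by the second entry, the rank in its conclusion is zero. Moreover $h_lL\le M^{1/6}h_l^{1/3}$. We return to $z$ with \eqref{eq:S}, at the cost of a factor $4^l$. It is thus $p$-likely that, for all $l$:
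\begin{itemize}
\item[-] $S^{1/2}\Pi_lS^{1/2}\le C4^l+\Upsilon_l$, with $\Upsilon_l\ge0$ and $\Tr\Upsilon_l\lesssim(p+l)/r$;
\item[-] $S^{1/2}A_lS^{1/2}$ has norm $O(2^{5l/3})$, up to a matrix of rank $O(4^{-l}(p+l)/r)$.
\end{itemize}
If $4^lr\ge N$, both statements are trivial because $S\le4^l$.

Now $|A-A_l|\le2\sum_{i\le l}2^{-i}\Pi_i$. So $\pm S^{1/2}(A-A_l)S^{1/2}\le C2^l+\Upsilon$, where $\Upsilon=2\sum_i2^{-i}\Upsilon_i$ does not depend on $l$ and has trace $O(p/r)$. Therefore $\pm B-\Upsilon$ has at most $C4^{-l}(p+l)/r$ eigenvalues above $C2^{5l/3}$. Summing over $l$ gives $\Tr(\pm B-\Upsilon-C)_+\lesssim p/r$, and the first claim follows for $z\in\CC$.

Since $z'\in\CC$, this and Proposition \ref{p:out} give \eqref{eq:PB}. For $z\notin\CC$ we have $S(z)\le(r'/r)S(z')$ and $(1-P)S(z)\le CS(z')$. Hence $\|PB(z)\|_1\lesssim p/r$ and $\|(1-P)B(z)(1-P)\|_{(j)}\lesssim j+p/r'$.
\end{proof}

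\begin{lemma}\label{l:im}
For all $z$ and $p\ge1$, $\|\Im X(z)\|_{L^p}\lesssim\EE_p(z)$.
\end{lemma}

\begin{proof}
It suffices to show, for every $p$, that $|\Im X|\lesssim\EE_p$ is $p$-likely. Let $r\ge M\sqrt p$ and $d=p/r$. Normalize $A$ so that $\max(\|A\|,\|A\|_2/\sqrt d)=1$. By Proposition \ref{p:defl} with $L=1$ and by Lemma \ref{l:spike}, it is $p$-likely that
\begin{equation}\label{eq:BB}
\|B-B'\|_1+\|B'\|_2^2+|\Tr B'|\lesssim d .
\end{equation}
Thus $N\eta|\Im X|=r|\Tr B|\lesssim p$, which is the claim.

If $r<M\sqrt p<N$, take $\tilde z=E+i\tilde\eta$ with $\tilde r=r(\tilde z)=M\sqrt p$, and normalize with $d=p/\tilde r$. We have
\[ rS(z)=\tilde rS(\tilde z)\big((\eta/\tilde\eta)^2+F\big),\qquad F=\eta^2\big(1-(\eta/\tilde\eta)^2\big)|G(z)|^2 . \]
Here $0\le F\le1$, and it is $p$-likely that $\|F\|_2^2\le N\tilde\eta\Im m_N(\tilde z)\lesssim\tilde r$. So \eqref{eq:BB} at $\tilde z$ yields $N\eta|\Im X(z)|\lesssim\tilde r(d+\sqrt{\tilde rd})\lesssim p$, which is again the claim. If $M\sqrt p\ge N$, use $N\eta|X|\le N^{3/2}\|A\|_2$.
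\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Note that
\[ \EE_p(z)\asymp\sqrt{\frac p{N\tau}}\,\|A\|_2+\frac{p^{3/4}\|A\|_2+p\|A\|}{N\eta}. \]
Lemma \ref{l:im} and the Schwarz integral formula on $|w-z|=\eta/2$ give $\|X'(z)\|_{L^p}\lesssim\EE_p(z)/\eta$. Suppose that $|E|\le2$, or $\eta\ge\kappa/4$, or $r'<M\sqrt p$. In each case \eqref{eq:tau} shows that $\EE_p(E+iy)\lesssim(\eta/y)^{1/4}\EE_p(z)$ for $y\ge\eta$. Integrating $X'$ from $E+i\infty$ gives $\|X(z)\|_{L^p}\lesssim\EE_p(z)$, and i) follows from Markov's inequality.

There remains the case $|E|>2$, $\eta<\kappa/4$, $r'\ge M\sqrt p$. Write $X=X_1+X_2$, with $X_2(w)=\Tr APG(w)$. On the range of $P$ we have $S(z')\ge N/(2r')$. By \eqref{eq:PB} and homogeneity, it is $p$-likely that, for all $w$ in the upper half plane,
\begin{equation}\label{eq:X2}
|X_2(w)|\le\frac{2r'\|PB(z')\|_1}{N\Im w}\lesssim\frac{p^{3/4}\|A\|_2+p\|A\|}{N\Im w}.
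\end{equation}
The function $X_1$ is analytic for $|w-E|<\kappa/2$ and real on the real axis. Let $w_\varphi=E+\kappa e^{i\varphi}/3$. The Taylor coefficients of $X_1$ at $E$ satisfy $c_n(\kappa/3)^n=\frac2\pi\int_0^\pi\Im X_1(w_\varphi)\sin n\varphi\,d\varphi$ for $n\ge1$. Since $|\sin n\varphi|\le n\sin\varphi$,
\[ |X_1(z)-X_1(E+i\kappa/4)|\lesssim\int_0^\pi|\Im X_1(w_\varphi)|\sin\varphi\,d\varphi . \]
We have $\EE_p(w_\varphi)\sin\varphi\lesssim\EE_p(z')$. By Lemma \ref{l:im} and \eqref{eq:X2}, it is $p$-likely that the integral is $O(\EE_p(z'))$. Together with the bound at $E+i\kappa/4$, this gives $|X(z)|\le|X_2(z)|+C\EE_p(z')\lesssim\EE_p(z)$, which completes i).

In ii) we may assume $\eta<\kappa/4$. If $c$ is small, then $r'\ge M\sqrt p$, and $P=0$ is $p$-likely by \eqref{eq:PB}. Then $X_2=0$, and $|X(z)|\lesssim\EE_p(z')$. The same argument applies to $m_N-m_{sc}$, with Proposition \ref{p:trace} in place of Lemma \ref{l:im}.
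\end{proof}

\section{Proof of Proposition \ref{p:defl}}\label{s:defl}

In this section and the next, $\ep>0$ is a small constant, and $M$ is chosen large after $\ep$. Implicit constants do not depend on $\ep$ or $M$ unless we say so.

\subsection{Linear functionals in one step}

With $\mu=m$, define
\[ \hat S_k=\tau_k|G_k|^2\oplus(1+\ep)1_{N-k},\qquad V=\big(\tau_k|R|^2\oplus(1+\ep)1_{N-k+1}\big)^{1/2},\qquad\tilde e=V^{-1}e . \]
Thus $\hat S_N=S$. The extra weight $\ep$ on the unrevealed coordinates will produce a useful negative drift. For $\mu\in\DD_k$ let $U=R(\mu)|R(m)|^{-1}$, $x_1=U\xi/\sqrt{r_k}$ and $x_2=U^*\xi/\sqrt{r_k}$. Then \eqref{eq:schur} becomes $\hat G_k-\hat G_{k-1}=\rho V(\Gamma+\Gamma_0)V$, where
\[ \Gamma=\rho g\,x_1x_2^*-g(x_1\tilde e^*+\tilde ex_2^*)+\frac{g-\mu}\rho\tilde e\tilde e^*,\qquad\Gamma_0=-\frac{\rho\mu}{r_k}U^2\Big(1-\frac\mu NR\Big)^{-1}. \]
In particular, at $\mu=m$,
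\begin{equation}\label{eq:Xi}
\hat S_{k-1}=V(1-\Im\Gamma_0)V,\qquad\hat S_k=V(1+\Xi)V,\qquad\Xi=\Im\Gamma-\ep\tilde e\tilde e^* .
\end{equation}
At a regular step, for predictable hermitian $Q$,
\begin{equation}\label{eq:lin}
\Tr Q(\Gamma+\Gamma_0)=\frac{g-\mu}\rho\,T+gW+O\big(\nu_k\|Q\|_2/\sqrt{r_k}\big),
\end{equation}
where
\[ T=\tilde e^*Q\tilde e+\nu_k\Tr QU^2,\qquad W=\frac\rho{r_k}(\xi^*UQU\xi-\Tr QU^2)-\tilde e^*Qx_1-x_2^*Q\tilde e . \]

\begin{lemma}\label{l:lin}
Let step $k$ be regular and $\mu\in\DD_k$. Let $q$ and $0<\bar r\le r_k$ be deterministic, and let $D$ and $u_*$ be predictable, with
\[ \|Q\|\le q,\qquad\|Q\|_2+r_k^{-1/2}|\Tr QU^2|\le D\lesssim q\sqrt{r_k},\qquad r_k\lesssim u_*\le c_1r_k/\rho . \]
Set $\chi=\mathbf 1(u\le u_*)$, $\sigma^2=\|Qe\|^2+\nu_kD^2$ and $b=q/(\ep^2\bar r)$. Then
\[ \chi\Tr Q(\Gamma+\Gamma_0)=\frac{\bar g-\mu}\rho\,T+\BB\Big(\sqrt{\bar r/r_k}\,\big(\ep^2\sigma^2/q+b\nu_k\big)+q/u_*^2,\ b\Big). \]
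\end{lemma}

\begin{proof}
We have $|T|\lesssim\sigma\lesssim q$ and $\sigma_W\lesssim\sigma/\sqrt{r_k}$. By (B1), the centered form $\bar g^2ZT/(\mu\rho)+\bar gW$ is $\BB(\sigma^2/(br_k),b)$. If $\chi=1$, then by \eqref{eq:g} the remainder is of order
\[ |Z|^2|T|/\rho+|ZW|+\sigma\sqrt{\nu_k/r_k}\lesssim\min\big(\sigma\sqrt{\nu_k/r_k}\,u^2,\ qu/r_k\big). \]
If $\chi=0$, it is $O(qu/r_k)$, and hence also $O(qu^3/u_*^2)$. We conclude with (B2) and $\sigma\sqrt{\nu_k/r_k}\le\sqrt{\bar r/r_k}\,(\sigma^2/(b\bar r)+b\nu_k)$.
\end{proof}

\subsection{The deflation algorithm}

Put $\Delta=\sqrt{dr}$. The hypotheses give
\begin{equation}\label{eq:par}
1\le L^6\le\Delta\le r/\sqrt M,\qquad\sqrt p\le\Delta,\qquad\Delta^2/r=d,\qquad d+\sqrt d\le2M^{-1/4}\Delta .
\end{equation}
We construct adapted hermitian matrices $A_k$, starting from $A_0=A$. Write $B_k=\hat S_k^{1/2}A_k\hat S_k^{1/2}$. We will always have $\|B_k\|\le2L$. At step $k$, let
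\[ B=VA_{k-1}V,\qquad y_k=(B^2+B^6)_{kk},\qquad u_*=c_1r_k/(\rho+\|Be\|/L). \]
The level $u$ controls the finitely many forms used below. The step is \emph{good} if $\chi=\mathbf 1(u\le u_*)=1$, and \emph{bad} otherwise. We obtain $A_k$ in two stages.
\begin{itemize}
\item[-] If the step is bad, replace $A_{k-1}$ by $V^{-1}P_\perp BP_\perp V^{-1}$, where $P_\perp$ projects onto the orthogonal complement of $x_1,x_2,e$. Call the result $A'$. If the step is good, let $A'=A_{k-1}$.
\item[-] Set to zero all eigenvalues of $\hat S_k^{1/2}A'\hat S_k^{1/2}$ of modulus larger than $2L$. The result is $B_k$, and this defines $A_k$.
\end{itemize}
Let $I_k$ be the sum of the sixth powers of all eigenvalues removed so far, plus $L^6$ times the number of bad steps so far. Then $\rank(A_k-A)\lesssim I_k/L^6$, and the trace norms of all changes made to the matrices $B$ add up to $O(I_k)$. We follow the quantities
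\begin{gather*}
\Phi_k=\Tr(B_k^2+B_k^6),\qquad\mathcal S_k=\Phi_k+I_k+\sum_{j\le k}y_j,\qquad a_k=\sum_{j>k}(A_k)_{jj},\\
X_k=\rho^{-1}\Tr A_k\Im\hat G_k=\tau_k\Tr A_k|G_k|^2+a_k,\\
X_k'=\gamma_k^{-1}\partial_\mu\Tr A_k\hat G_k\big|_{\mu=m}=\frac{w_k}{m^2\gamma_k}\Tr A_kG_k^2+\frac{a_k}{\gamma_k}.
\end{gather*}
We stop as soon as one of $\mathcal S_k,|a_k|,|X_k|,|X_k'|$ exceeds $\Delta$, or $|\Lambda_k(z_k)|$ exceeds the bound in \eqref{eq:path}. Every step that is carried out is then regular. By \eqref{eq:Xi} and \eqref{eq:reg}, at such a step and for $\mu=m$,
\begin{equation}\label{eq:apr}
\begin{gathered}
\|B\|\le3L,\qquad\Tr(B^2+B^6)\le2\Phi_{k-1},\\
|\Tr BU^2|+|\Tr BU^*U|\lesssim\Delta,\qquad|\bar g-m|\lesssim\rho\Delta/r .
\end{gathered}
\end{equation}

The diagonal of $A$ produces sums $\sum_kB_{kk}f_k$, in which we need cancellation. For this reason we reveal the rows in a uniformly random order $\pi$, independent of $H$. Suppose that $|f_k|\le1$, and that $f_k$ depends only on $H$ and $\pi(1),\dots,\pi(k-1)$. Then
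\begin{equation}\label{eq:order}
\E_\pi\max_n\Big|\sum_{k\le n}A_{\pi(k)\pi(k)}f_k\Big|\le|\Tr A|+4\|A\|_2 .
\end{equation}
Indeed, subtracting $N^{-1}\Tr A$ accounts for the first term. For traceless $A$, the conditional mean of $A_{\pi(k)\pi(k)}$ is the average of a sample of size $N-k+1$ without replacement. Its second moment is at most $\|A\|_2^2/(N(N-k+1))$. These means contribute at most $2\|A\|_2$, and so does the martingale part, by Doob's inequality.

We use \eqref{eq:order} for four sequences $f_k$, none of which depends on the choice of the next row. Given $H$, all four maxima are $O(d+\sqrt d)$ with probability at least $1/2$. The conclusion of the proposition does not involve $\pi$. So it suffices to fix the order, relabel it as $1,\dots,N$, and bound the probability that the conclusion fails while these four bounds hold. Since $\sum_{k\le n}|(A_{k-1}-A)_{kk}|\lesssim I_n$, we may then use
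\begin{equation}\label{eq:diag}
\Big|\sum_{k\le n}B_{kk}f_k\Big|\lesssim F\,(d+\sqrt d+I_n)
\end{equation}
for each of the four sequences, where $F$ is a deterministic bound for $|f_k|$.

\subsection{The nonlinear terms}

For $J=2,6$, expand $\Tr(B+B\Xi)^J$. Let $\mathcal N$ be the sum of all terms with at least two factors $\Xi$. Write $y=y_k$, $\beta=\Delta/r_k$ and $b=L^6/(\ep^2r)$.

\begin{lemma}\label{l:non}
Let $\alpha=\rho^2\beta^2+\ep^2y$. At every step that is carried out,
\[ \chi\mathcal N=B_{kk}f_k+\BB(\alpha+L^6/u_*^2,\ b), \]
where $|f_k|\lesssim\beta$, and $f_k$ does not depend on the choice of the $k$-th row.
\end{lemma}

\begin{proof}
The matrix $\Xi$ is a combination of matrices $vv'^*$ with $v,v'\in\{x_1,x_2,e\}$. So each term of $\mathcal N$ is a product of $j\ge2$ coefficients and $j$ entries $v^*B^nv'$, whose degrees $n$ add up to $J$. Let $s=u/r_k$ and $y^{(n)}=(|B|^n)_{kk}$. On a good step, \eqref{eq:level} and \eqref{eq:apr} give the following bounds, up to constants:
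\[
\begin{array}{l|ccc}
\text{type}&xx&xe&ee\\\hline
\text{coefficient}&\rho&1&\ep+\sqrt s+s\\
\text{entry of degree }n&\beta+sL^n&\sqrt{sy^{(2n)}}&y^{(n)}
\end{array}
\]
Let $a,c$ be the numbers of entries of types $xx,ee$, and $a',c'$ the numbers of coefficients of these types. Counting the occurrences of $e$ gives $a-c=a'-c'$. A term is \emph{exceptional} if $j=2$ and its entries are $B_{kk}$ and one of type $xx$. We verify (B2) for all other terms.

\emph{The bound $\alpha u^{C}$.} Since $L^6\le\Delta$, the three kinds of entries are bounded by $\beta u$, by $\sqrt{\beta u}\sqrt{y^{(n\vee2)}}$ and by $y^{(n)}$. The coefficient of type $ee$ is $O(\ep u)$. Call $\sqrt{y^{(n\vee2)}}$ and $y^{(n)}$ the weights of the entries containing $e$. If $y\ge1$, a weight is at most $y^{n/6}$. If $y\le1$, it is at most $\sqrt y$, and at most $y$ for type $ee$ with $n\ge2$. Up to powers of $u$, we find the following.
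\begin{itemize}
\item[-] If no entry contains $e$, the term is $O(\rho^2\beta^2)$.
\item[-] Suppose that just one entry contains $e$, and that it is of type $xe$ or equals $B_{kk}$. Then $a'\ge1$, because the term is not exceptional. The term is $O(\rho\beta^{3/2}\sqrt y)$.
\item[-] Otherwise the weights have product at most $y$. There is also a factor $\sqrt\beta\le\ep^2$, or else all coefficients are of type $ee$. The term is $O(\ep^2y)$.
\end{itemize}

\emph{The bound $\alpha+bu$.} If $s\le1$, multiply out the bounds in the table. The part free of $s$ is $O(\alpha)$, as just shown. The parts of order at least one in $s$ are $O(sL^6)$. A part of order $\sqrt s$ has at least one entry containing $e$. By $y^{(n)}\le\sqrt{y^{(2n)}}$ and $y^{(n)}y^{(n')}\le y^{(n+n')}$, it is $O(\sqrt{sL^6y})=O(\ep^2y+bu)$.

If $s\ge1$, put $\varsigma=\rho+\|Be\|/L$, so that $s\varsigma\le1$. After division by $L^n$, the entries are bounded by $s,\varsigma\sqrt s,\varsigma$, and the coefficients by $\varsigma,1,s$. As $a+c'=c+a'$, the term is $O(L^6)=O(bu)$.

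The exceptional terms add up to constant multiples of $B_{kk}\tilde x^*B^{J-1}\tilde x$, with $\tilde x=\Im(gU)\xi/\sqrt{r_k}$. Replacing $g$ by $m$ gives an error with an extra factor $\rho(\ep+\sqrt s+s)$, which obeys both bounds above. The resulting quadratic form in $\xi$ has mean $B_{kk}\Tr B^{J-1}(\Im mU)^2/r_k$. This defines $f_k$, and $|f_k|\lesssim\beta$ by \eqref{eq:apr}. The centered part has $\sigma_W^2\lesssim yL^4\Delta/r_k^2$, so it is $\BB(\ep^2y,b)$. On a bad step the form is $O(sL^6)$, and this contributes $\BB(L^6/u_*^2,b)$.
\end{proof}

\subsection{Conclusion of the proof}

We work on the event \eqref{eq:path}, so that $\Theta\Delta\lesssim d$. Let $\Psi=2B^2+6B^6$. By \eqref{eq:Xi}, on a good step
\[ (\Phi_k+I_k)-(\Phi_{k-1}+I_{k-1})\le\Im\Tr\Psi(\Gamma+\Gamma_0)-\ep y_k+\mathcal N+C\nu_k\Delta/r_k . \]
On a bad step, $P_\perp\Xi=0$, and compression does not increase $\Tr B^J$. So the left side is at most $CL^6-\ep y_k$, and $L^6(1-\chi)=\BB(L^6/u_*^2,b)$.

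Apply Lemma \ref{l:lin} to $\Psi$, with $q\asymp L^6$, $D^2\asymp L^6\Phi_{k-1}$ and $\bar r=r$. Here $\|\Psi e\|^2\lesssim L^6y_k$, and the drift is $O(\ep^2y_k+\nu_k\theta_k\Delta)$. Also
\[ L^6/u_*^2\lesssim b\nu_kr/r_k+\ep^2y_k,\qquad\sum_k\rho^2\beta^2\lesssim d,\qquad bp=d/\ep^2 . \]
By Lemma \ref{l:non}, \eqref{eq:sum} and \eqref{eq:diag} with $F\asymp\Delta/r$, it is $p$-likely that, up to and including the stopping time,
\[ \Phi_n+I_n+\ep\sum_{k\le n}y_k\le C\ep^2\Big(\sum_{k\le n}y_k+\max_{k\le n}\Phi_k\Big)+CM^{-1/2}I_n+C\ep^{-2}d . \]
We fix $\ep$ small and conclude that $\mathcal S_n\lesssim d$. For the rest of this section, constants may depend on $\ep$. From \eqref{eq:diag} with $f_k=1$ we get $|a_n|\lesssim d+\sqrt d$.

Next we apply Lemma \ref{l:lin} to $Q=B$, with $q=3L$ and $\bar r=r$. For $\mu\in\DD_k$ we have $\|U(\mu)-U(m)\|_2\lesssim\sqrt{r_k}$. So by \eqref{eq:apr} we can take $D^2\asymp\Phi_{k-1}+d$. This gives
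\begin{equation}\label{eq:XX}
\chi\Tr B(\Gamma+\Gamma_0)=\frac{\bar g-\mu}{(1+\ep)\rho}B_{kk}+O\big(\nu_k\theta_k\sqrt{r_k}\,D\big)+\BB(\alpha_k,L/r).
\end{equation}
Since $\mathcal S_n\lesssim d$, the second terms sum to $O(\Theta\Delta)=O(d)$, and $\sum_k\alpha_k+Lp/r\lesssim d$.

On a bad step, $A'$ annihilates $Ra-e$, $R^*a-e$ and $e$. Hence the first two terms of \eqref{eq:schur}, and their $\mu$-derivatives at $m$, give no contribution to the trace against $A'$. Moreover $|\Tr B\Gamma_0|\lesssim1$ on $\DD_k$. Thus bad steps and removed eigenvalues change $X_k$ by $O(I_n)=O(d)$ in total.

The remaining increments of $X_k$ are the imaginary parts of \eqref{eq:XX} at $\mu=m$. By \eqref{eq:sum} and \eqref{eq:diag} with $F\asymp\Delta/r$, it is $p$-likely that $|X_n|\lesssim d$.

Finally, write $\gamma_kX_k'-\gamma_{k-1}X_{k-1}'=\gamma_k\zeta_k$. By Cauchy's formula on $\partial\DD_k$, the variable $c_0\zeta_k$ is an average of unimodular multiples of \eqref{eq:XX}, up to errors from bad steps and removals whose total size is $O(I_n)$. Using \eqref{eq:diag} with $F\asymp1$, it is $p$-likely that all partial sums of the $\zeta_k$ are $O(d+\sqrt d)$. Since $\gamma_k$ increases, summation by parts gives $|X_n'|\lesssim d+\sqrt d$.

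By \eqref{eq:par}, all these bounds are smaller than $\Delta$ when $M$ is large. So the process does not stop. The matrix $B'=B_N$ has the required properties, because $\Tr B_N=X_N$ and $I_N/L^6\lesssim p/r$. \qed

\section{Proof of Proposition \ref{p:proj}}\label{s:proj}

If $\eta>1$, then $r\gtrsim N$ and $S\le C$. So let $\eta\le1$. We have $\Pi\le2(\Pi'+\Pi'')$, where $\Pi'$ and $\Pi''$ project onto the restrictions of the range of $\Pi$ to the two halves of the coordinates. Thus we may assume that $\Pi$ is supported on the first $\lceil N/2\rceil$ coordinates. Let $d=\rank\Pi$.

In this section, a subscript $l$ refers to the point $E+i\eta_l$, where $\eta_l=2^l\eta\le1$ and $l\ge0$. A subscript $l,k$ refers to step $k$ for that point. With $\kappa_+=(2-|E|)_+$ we have $\rho_l\asymp\sqrt{\kappa_++\eta_l}$, so that $r_l$ and $\tau_l$ grow geometrically. Let $\Omega$ be the event that \eqref{eq:path} holds at every scale $l$, with parameter $p+l$. It is $p$-likely, and on it the left sides of \eqref{eq:path} are $O(1/M)$. We stop when one of the bounds on $\Lambda$ fails.

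Fix deterministic projections $\Pi_l\le\Pi$ of rank $j_l$. Set $\Sigma=\sum_lr_lj_l$, which we assume to be positive, and
\[ \mathcal F_k=\sum_lr_l\Tr\Pi_l\frac{K_{l,k}}{1+K_{l,k}},\qquad K_{l,k}=\Pi\hat S_{l,k}\Pi . \]
Then $\mathcal F_0\le0.6\,\Sigma$. We will show that, with $c>0$ independent of $M$,
\begin{equation}\label{eq:F}
\P\big(\Omega\cap\{\mathcal F_N>0.7\,\Sigma\}\big)\le Ce^{-c\Sigma}.
\end{equation}

This implies the proposition. Indeed, let $j_l$ now be the number of eigenvalues of $K_{l,N}$ that are at least $9$. The projections of rank $j$ in $\mathbb C^d$ have a $1/10$-net in operator norm of size $e^{Cjd}$. Choosing each $\Pi_l$ from such a net, close to the corresponding spectral projection, gives $\mathcal F_N\ge0.81\,\Sigma$. Since $d\sum_lj_l\lesssim\Sigma/M$ and $\prod_l\sum_{j\ge0}e^{-cr_lj/4}\le C$, a union bound shows that $\Sigma\lesssim p$ is $p$-likely. By \eqref{eq:S}, at most $j_l$ eigenvalues of $\Pi S\Pi$ exceed $9r_l/r$, and none exceeds $N/r\lesssim\max_lr_l/r$. Hence $\Tr(\Pi S\Pi-9)_+\lesssim\Sigma/r\lesssim p/r$.

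To prove \eqref{eq:F}, fix $k$ and let $\delta_l$ be the increment of the $l$-th trace. Only scales with $j_l\ge1$ contribute. By \eqref{eq:Xi}, $\delta_l\le C$, because $\|\Gamma_0\|\lesssim1/r_l$ and $\rank\Xi\le3$. Since $K/(1+K)$ is operator concave,
\begin{equation}\label{eq:conc}
\delta_l\le\Im\Tr Q_l(\Gamma+\Gamma_0)-\ep\,\tilde e^*Q_l\tilde e,\qquad Q_l=V\Pi(1+K_{l,k-1})^{-1}\Pi_l(1+K_{l,k-1})^{-1}\Pi V .
\end{equation}
Here $V,\Gamma,\Gamma_0$ are those of scale $l$. We have $0\le Q_l\le1$ and $\rank Q_l\le j_l$.

\subsection{The steps $k\le\lceil N/2\rceil$}

Use Lemma \ref{l:lin} with $q=1$, $D^2\asymp j_l$, $\bar r=r_{l,k}$ and $u_*=c_1r_{l,k}/\rho_l$. If $u>u_*$, use $\delta_l\le C$ instead. Since $\|Q_le\|^2\le(Q_l)_{kk}$, we get
\[ \delta_l\le-\frac\ep2(Q_l)_{kk}+C\nu_{l,k}\theta_{l,k}j_l+\BB\Big(\ep^2(Q_l)_{kk}+\ep^2\nu_{l,k}j_l+\frac{\nu_{l,k}}{\ep^2r_{l,k}},\ \frac1{\ep^2r_{l,k}}\Big). \]
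Here $t_k\ge1/3$, so $\nu_{l,k}\le3/N$ and $\sum_lr_l/r_{l,k}\lesssim\sum_l\tau_l\lesssim1$. After multiplying by $r_l$ and summing over $l$, we can therefore take $b=\ep^{-2}$. In \eqref{eq:sum}, the negative term absorbs $\ep^2(Q_l)_{kk}$. The other terms add up to $O((\ep^2+\ep^{-2}/M)\Sigma)$.

\subsection{The steps $k>\lceil N/2\rceil$}

Now $Q_le=0$. Let $W_l$ be the form in \eqref{eq:lin}, and $\omega_l=\eta_l/(\tau_l+t_k)$. Then
\[ r_l\Im(\bar g_lW_l)=\xi^*\mathcal Q_l\xi-\Tr\mathcal Q_l,\qquad\mathcal Q_l=\omega_l\Im(\bar g_lU_lQ_lU_l). \]
The following orthogonality between the scales is what avoids a logarithm.

\begin{lemma}\label{l:orth}
For every $l'$, $\big\|\sum_{l\le l'}\mathcal Q_l\big\|\lesssim\omega_{l'}\le1$.
\end{lemma}

\begin{proof}
We have $\omega_l\asymp\min(\rho_l,\eta_l/t_k)$. Up to constants, this sequence is increasing. It grows geometrically outside the set $I=\{l:t_k\sqrt{\kappa_+}\le\eta_l\le\kappa_+\}$, and it is of order $\sqrt{\kappa_+}$ on $I$. So it suffices to show that $\sum_{l\in I}(U_l^*Q_lU_l+U_lQ_lU_l^*)\le C$. We treat the first sum; for the second, replace the resolvents by their adjoints.

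Let $m_*=m_{sc}(E+i0)$ and $Y=H_{k-1}-E-t_{k-1}\Re m_*$. Put
\[ \tilde\Pi=\Pi/\Im m_*,\qquad T_l=(\eta_l\tilde\Pi)^{1/2}(Y-i\eta_l)^{-1}. \]
For $l\in I$ we have $|m_l-m_*|\lesssim\eta_l/\sqrt{\kappa_+}$. Therefore both $\sqrt{\tau_{l,k-1}}\,\Pi G_{l,k-1}$ and $\sqrt{\tau_{l,k}}\,\Pi R_l$ have the form $T_l(1+O(\ve_l))$, where
\[ \ve_l=t_{k-1}\sqrt{\kappa_+}/\eta_l+\eta_l/\kappa_++1/r_l,\qquad\sum_{l\in I}\ve_l\lesssim1 . \]
The map $F(T)=(1+TT^*)^{-1}T$ is bounded by $1/2$. By the resolvent identity, $\|F(TD)-F(T)\|\lesssim\|D-1\|$. Using $\Pi_l\le1$, we find for unit vectors $v$
\[ \|Q_l^{1/2}U_lv\|\le\|F(T_l)v\|+C\ve_l . \]
With $P_l=(Y^2+\eta_l^2+\eta_l\tilde\Pi)^{-1}$ we have $F(T_l)=(\eta_l\tilde\Pi)^{1/2}P_l(Y+i\eta_l)$. Convexity of the matrix inverse gives
\[ P_l\eta_l\tilde\Pi P_l\le2(P_{l-1}-P_l),\qquad\eta_l^2P_l\eta_l\tilde\Pi P_l\le2(\eta_{l+1}^2P_{l+1}-\eta_l^2P_l). \]
Here $\eta_l=2^l\eta$ for all integers $l$. Both right sides telescope. Since $YP_lY\le1$ and $\eta_l^2P_l\le1$, we obtain $\sum_l\|F(T_l)v\|^2\le8$.
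\end{proof}

As $\|\mathcal Q_l\|_1\lesssim\omega_lj_l$, the lemma implies $\|\sum_{l\le l'}\mathcal Q_l\|_2^2\lesssim\sum_{l\le l'}\omega_l^2j_l$. By (B1),
\[ \sum_lr_l\Im(\bar g_lW_l)=\BB\Big(\ep^2\sum_l\omega_l^2j_l,\ \ep^{-2}\Big). \]
Since $\sum_k\omega_l^2\lesssim r_l$, the first parameters add up to $O(\ep^2\Sigma)$.

It remains to bound the errors. Let $u_l$ be a level for $Z_l$, $W_l$ and $\sum_{l'\le l}r_{l'}\Im(\bar g_{l'}W_{l'})$. Then $u=\max_l(u_l-l)$ again satisfies $\E_{k-1}e^u\le C$. Put $s_l=(u+l)/r_{l,k}$. Let $l_0$ be the largest $l$ with $\rho_ls_l>c_1$, if there is one. In that case $u\gtrsim r_{l_0,k}/\rho_{l_0}\ge r_{l_0}$, and $\delta_l\le C$ gives
\[ \sum_{l\le l_0}r_l\big(\delta_l-\Im(\bar g_lW_l)\big)\lesssim r_{l_0}+\sqrt{(u+l_0)(l_0+1)d}+u+l_0\lesssim u . \]
This can occur only if $u\gtrsim r_{0,k}/\rho_0$. So by (B2) it contributes $\BB(\nu_{0,k}/r_{0,k},1)$.

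For all other $l$, we have $|g_l-m_l|\lesssim\rho_l(\theta_{l,k}+\sqrt{s_l}+s_l)$ and $|W_l|\lesssim\rho_l(j_l/r_{l,k}+s_l)$. From \eqref{eq:lin}, \eqref{eq:conc} and Young's inequality,
\[ \delta_l-\Im(\bar g_lW_l)\lesssim\nu_{l,k}j_l\big(\theta_{l,k}+\sqrt{j_l/r_{l,k}}\big)+\rho_l^2(s_l^{3/2}+s_l^2). \]
After multiplication by $r_l$, the first terms add up to $O(\Sigma/\sqrt M)$. For the second terms we have the two bounds
\begin{align*}
\sum_lr_l\rho_l^2(s_l^{3/2}+s_l^2)&\lesssim\sum_lr_l\min\big(1,((u+l)/r_l)^{3/2}\big)\lesssim u,\\
\sum_lr_l\rho_l^2(s_l^{3/2}+s_l^2)&\lesssim\alpha_ku^2,\qquad\alpha_k=\sum_{l:\,j_l\ge1}r_l(1+l)^2\nu_{l,k}\,r_{l,k}^{-1/2}.
\end{align*}
So they contribute $\BB(\alpha_k,1)$, with $\sum_k\alpha_k\lesssim\Sigma/\sqrt M$.

We combine all steps by \eqref{eq:sum}. For every $p'>0$, on $\Omega$ and outside an event of probability $Ce^{-p'}$,
\[ \mathcal F_N-\mathcal F_0\le C(\ep^2+\ep^{-2}M^{-1/2})\Sigma+C\ep^{-2}p' . \]
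Choosing $\ep$ small, then $M$ large, and $p'=c\ep^2\Sigma$ proves \eqref{eq:F}. \qed

\section{Convergence of the weighted counting function}\label{s:dkw}

\begin{proof}[Proof of Theorem \ref{t:dkw}]
We show that $\sup_E|n_x(E)-n_{sc}(E)|\lesssim\sqrt{p/N}$ is $p$-likely. We may assume that $8\le p\le cN$. By Proposition \ref{p:out} with $\kappa=1$, it is $p$-likely that the spectrum lies in $(-4,4)$. Let $D(\varphi)=\langle x,\varphi(H)x\rangle-\int\varphi\rho_{sc}$. By \eqref{eq:iso} and \eqref{eq:HS}, a bump $\varphi$ at scale $\ell\ge p/N$ satisfies $\|D(\varphi)\|_{L^p}\lesssim\sqrt{p\ell/N}$.

Let $\psi$ be smooth and decrease from $1$ to $0$ on $[0,1]$. Set $\psi_{j,a}(y)=\psi(2^j(y-a))$ for $a\in2^{-j}\mathbb Z\cap[-5,5]$. Each $\psi_{j+1,a'}$ differs from some $\psi_{j,a}$ by a bump at scale $2^{-j}$. There are $O(2^j)$ of these bumps, so the maximum of $|D|$ over them has $L^p$ norm $O(2^{j/8-j/2}\sqrt{p/N})$. Each $\psi_{0,a}-\psi_{0,-5}$ is a bump at scale $1$, and $D(\psi_{0,-5})=0$ when the spectrum lies in $(-4,4)$.

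Sum over $j\le J$, where $2^{-J}\asymp\sqrt{p/N}$. It is then $p$-likely that $\max_a|D(\psi_{J,a})|\lesssim\sqrt{p/N}$. For $|E|\le4$, the indicator function of $(-\infty,E]$ lies between two functions $\psi_{J,a}$ whose integrals against $\rho_{sc}$ differ by $O(2^{-J})$. This concludes the proof.
\end{proof}

\appendix

\section{Large deviation estimates for quadratic forms}

We use the Hanson--Wright inequality in the form of \cite[Theorem 1.1]{RV}. It is applied to the real and imaginary parts of $\xi$, together with the usual bound for sums of independent subgaussian variables.

\begin{proposition}\label{p:HW}
Assume \eqref{eq:ass}. Conditionally on $H_{k-1}$, every centered form $W$ satisfies, for all $s\ge0$,
\[ \P\big(|W|>C(\sigma_W\sqrt s+\|Q\|s)\big)\le Ce^{-2s}. \]
Consequently, $\E_{k-1}e^{\Re W}\le e^{C\sigma_W^2}$ whenever $\|Q\|\le c$.
\end{proposition}

\end{document}
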